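\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\rs}{\mathbb{P}^1}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\tW}{\widetilde{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[The island property for horn maps of H\'enon maps]
{A short proof of the island property for horn maps of H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Astorg and Bianchi that the horn map of a
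dissipative semi-parabolic H\'enon map has the small island property. Bloch's
theorem and Hardy's inequality take the place of Pesin theory. The argument
produces islands over every Jordan domain with closure in $\C^*$. As a
consequence, these horn maps have the full Ahlfors island property.
\end{abstract}

\maketitle

\section{Introduction}

Horn maps are a basic tool in the theory of parabolic implosion, which goes back to
Douady--Hubbard \cite{DH85} and Lavaurs \cite{Lav89}. They enter, for instance,
Shishikura's proof that the boundary of the Mandelbrot set has dimension $2$
\cite{Shi98}. In two variables, Bedford, Smillie, and Ueda \cite{BSU17} attached a
horn map to a semi-parabolic fixed point of a dissipative H\'enon map, and Dujardin
and Lyubich \cite{DL15} used semi-parabolic implosion to create homoclinic
tangencies.

\medskip

A horn map is only defined on an open subset $W$ of $\rs$, so its iteration theory
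depends on how it behaves near $\partial W$. By an \emph{island} of a holomorphic
map over a domain $Q$ we mean a domain which is sent biholomorphically onto $Q$. A
map $h\colon W\to\rs$ has the \emph{$N$ islands property} if, whenever $U$ is an
open set meeting $\partial W$ and $Q_1,\dots,Q_N$ are Jordan domains with disjoint
closures, $h$ has an island $\Omega\Subset U\cap W$ over one of the $Q_j$. The maps
with this property for some $N$ are the \emph{Ahlfors island maps}. Much of the
theory of Fatou and Julia extends to them, see \cite{Eps93,RR12,MR12}. For horn
maps of H\'enon maps, Astorg and Bianchi \cite{AB25} introduced and proved the
following variant, in which the size of the target is not under control.

\begin{defi}[\cite{AB25}]\label{d:small}
A holomorphic map $h\colon W\to\rs$ has the \emph{small island property} if one can
assign to each $z_0\in\C^*$ a radius $r(z_0)>0$ so that, whichever domain $U$
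meeting $\partial W$ is given, $h$ has an island $\Omega\Subset U\cap W$ over
$\D(z_0,r(z_0))$.
\end{defi}

From this property they deduced that repelling cycles are dense in the Julia set of
the horn map, and that the H\'enon map has small perturbations whose forward Julia
set has dimension close to $4$. We do not revisit these deductions. Our purpose is
to give a simpler proof of the island theorem itself, which also yields a stronger
statement. The objects involved are defined in Section~\ref{s:prelim}.

\begin{thm}\label{th:main}
Let $f$ be a dissipative H\'enon map with a semi-parabolic fixed point of order
$2$, and $h_f\colon W\to\rs$ its horn map. Let $Q\subset\rs$ be a Jordan domain
with $\overline Q\subset\C^*$, and $U$ an open set meeting $\partial W$. Then there
is a domain $\Omega\Subset U\cap W$ such that $h_f\colon\Omega\to Q$ is a conformal
isomorphism. In particular, $h_f$ has the small island property, and any radius
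$0<r(z_0)<|z_0|$ can be used.
\end{thm}

Among three disjoint sets, at least one avoids both $0$ and $\infty$. This gives
the following consequence.

\begin{coro}\label{c:ahlfors}
The horn map $h_f$ has the $3$ islands property. Hence it is an Ahlfors island map.
\end{coro}

The proof in \cite{AB25}, which is the only earlier one we know of, constructs
transverse intersections between the images of a small disk of the parabolic curve
and the strong stable leaves of the parabolic basin. Besides the convergence theorem
of Bedford and Smillie (Theorem~\ref{th:BS} below), it relies on equidistribution
for horizontal-like maps, on Pesin boxes for the measure of maximal entropy, on an
intersection lemma of Bedford, Lyubich, and Smillie \cite[Lemma~9.1]{BLS93}, on
Poincar\'e recurrence, and on the inclination lemma.

Of these tools we only keep the convergence theorem, and we apply it near the fixed
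point itself. There, in suitable coordinates $(x,y)$, the incoming Fatou coordinate
is asymptotic to $-1/x$. A graph over a \emph{small} disk $\{|x+s|<s/2\}$, with
$s>0$, therefore gives an island of the lifted horn map over a \emph{large} disk
centred on the real axis. So we only need the images of our disk to contain one
such graph close to the fixed point. If they contained none, Bloch's theorem and
Hardy's inequality would force $dx/x$ to be locally square integrable with respect
to the Green current $T^-$. This is impossible, because $T^-$ has a non-zero slice
on $\{x=0\}$.

\medskip

Several ideas are borrowed. The first step, namely Lemma~\ref{l:nonharmonic}~(2)
and its combination with the convergence theorem, is that of
\cite[Lemma~4.4]{AB25}; we include a proof. The principle that a lack of islands
forces an inequality of isoperimetric type is due to Ahlfors \cite{Ahl35}, see also
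\cite{Duv17}, and his theory was used in \cite{BLS93} to find graphs in the
iterates of a curve. Applying Bloch's theorem to a logarithm is a classical device
from the proofs of the theorems of Picard and Schottky. Combining distortion bounds
with Hardy's inequality is familiar in the spectral theory of plane domains, see
for instance \cite{Anc86}.

\section{Functions without islands}\label{s:one}

We use Bloch's theorem in the following form, see \cite{Ahl38}. There is an
absolute constant $B>0$ such that every holomorphic function $L$ on a disk
$\D(\zeta,\delta)$, with $L'(\zeta)\neq0$, has an island over some disk of radius
$B\delta|L'(\zeta)|$.

We denote by $dA$ the Lebesgue measure on $\C$. Test functions are smooth,
real-valued, and compactly supported. For $s>0$ we set
\[
\Delta_s:=\D(-s,s/2).
\]

\begin{lem}\label{l:hardy}
Let $\Omega\subset\C$ be a bounded open set whose components are simply connected,
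and $g\colon\Omega\to\C$ a holomorphic function which has no island over any
$\Delta_s$. Then, for every test function $u$ on $\Omega$ and every $\eps>0$,
\[
\int_\Omega u^2\,\frac{|g'|^2}{\eps+|g|^2}\,dA\le C\int_\Omega|\nabla u|^2\,dA,
\qquad\text{where } C:=100/B^2.
\]
\end{lem}

\begin{proof}
We can treat each component separately. As the hypothesis on $g$ and both integrals
are conformally invariant, we can then replace $\Omega$ by the half-plane
$\{\zeta=\xi+i\eta:\eta>0\}$. We can also assume that $g$ is not constant.

Near a zero, $g$ would be the $k$-th power of a local coordinate, and a branch of
the $k$-th root would give an island over $\Delta_s$ for small $s$. Hence $g$ has
no zeros, and we can write $g=-e^L$ with $L$ holomorphic.

Since $\pi+1<5$, every disk of radius $5$ contains a disk $\D(\log s+2\pi ik,1)$
with $s>0$ and $k\in\Z$. On the latter, the map $w\mapsto-e^w$ is injective, and
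its image contains $\Delta_s$ because $|\log(1+v)|<1$ for $|v|<1/2$. Thus $L$ has
no island over a disk of radius $5$. Bloch's theorem on $\D(\zeta,\eta)$ gives
\[
|g'(\zeta)/g(\zeta)|=|L'(\zeta)|\le\frac{5}{B\eta}.
\]
The assertion now follows from Hardy's inequality
$\int u^2\eta^{-2}\,dA\le4\int|\nabla u|^2\,dA$. To prove the latter, integrate by
parts to get $\int u^2\eta^{-2}\,dA=2\int(u/\eta)\,\partial_\eta u\,dA$, and apply
the Cauchy--Schwarz inequality.
\end{proof}

\section{Preliminaries on H\'enon maps}\label{s:prelim}

In this section we list the dynamical results that we use. Throughout, $f$ is a
H\'enon map $(z,w)\mapsto(p(z)+aw,z)$, with $\deg p\geq2$ and $a\neq0$, or a finite
composition of such maps. We denote its degree by $d\geq2$.

\subsection{Green functions and currents}

Let $K^\pm$ be the set of points with bounded orbit under $f^{\pm1}$. The set
$K:=K^+\cap K^-$ is compact and invariant. The Green functions
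$G^\pm:=\lim_{n\to\infty} d^{-n}\log^+\|f^{\pm n}\|$ are non-negative, continuous,
and plurisubharmonic, and $\{G^\pm=0\}=K^\pm$, see \cite{FM89,BS91,FS92}. The Green
currents are $T^\pm:=dd^cG^\pm$, where $dd^c=\frac i\pi\partial\bar\partial$.

The following is the convergence theorem of \cite{BS92} for a positive closed
current multiplied by a cut-off function, in the case of the current of integration
on a disk.

\begin{thm}[Bedford--Smillie \cite{BS92}]\label{th:BS}
Let $D\subset\C$ be a disk and $\gamma$ an injective holomorphic immersion of a
neighbourhood of $\overline D$ into $\C^2$. For every test function $\chi\geq0$ on
$D$ and every smooth compactly supported $(1,1)$-form $\alpha$ on $\C^2$,
\[
\lim_{n\to\infty}d^{-n}\int_D\chi\,(f^n\circ\gamma)^*\alpha
=\Big(\int_D\chi\,dd^c(G^+\circ\gamma)\Big)\,\langle T^-,\alpha\rangle.
\]
\end{thm}

\subsection{Fatou coordinates and the horn map}

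From now on, $f$ is dissipative and the origin $\OO$ is a semi-parabolic fixed
point of order $2$. The facts below are due to Ueda \cite{Ued86,Ued91} and are
collected in \cite[Section~1]{BSU17}.

There are holomorphic coordinates $(x,y)$ centred at $\OO$ in which
\begin{equation}\label{e:normal}
f(x,y)=\big(x+x^2+O(x^3),\ by+O(x)\big),\qquad 0<|b|<1,
\end{equation}
with error terms uniform in $y$. For suitable small $r_1,r_2>0$, the petal
\[
P:=\{|x+r_1|<r_1,\ |y|<r_2\}
\]
satisfies $f(P)\subset P$. The \emph{parabolic basin}, on which $f^n\to\OO$ locally
uniformly, is the open set $\bcal=\bigcup_{n\geq0}f^{-n}(P)\subset K^+$. The
\emph{incoming Fatou coordinate} is a holomorphic function
$\phi^\iota\colon\bcal\to\C$ such that $\phi^\iota\circ f=\phi^\iota+1$ and
$\phi^\iota+1/x+q\log(-x)$ is bounded on $P$, for some constant $q$. In particular,
\begin{equation}\label{e:fatou}
x\,\phi^\iota(x,y)\to-1\quad\text{as }x\to0,\text{ uniformly for }(x,y)\in P.
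\end{equation}
The \emph{parabolic curve} $\Sigma\subset K^-$ consists of the points other than
$\OO$ whose backward orbit tends to $\OO$. It is the image of an injective
holomorphic immersion $\psi^o\colon\C\to\C^2$ such that
$f(\psi^o(\zeta))=\psi^o(\zeta+1)$.

\medskip

The \emph{lifted horn map} is $H_f:=\phi^\iota\circ\psi^o$, defined on the open set
$\tW:=(\psi^o)^{-1}(\bcal)$. It commutes with the translation by $1$. Set
$E(\zeta):=e^{2\pi i\zeta}$. By \cite{BSU17}, the set $W:=E(\tW)\cup\{0,\infty\}$
is open in $\rs$, and the relation
\[
h_f\circ E=E\circ H_f
\]
defines a holomorphic map $h_f\colon W\to\rs$ fixing $0$ and $\infty$. This is the
\emph{horn map} of $f$. Note that $\partial W=E(\partial\tW)$.

\section{Proof of Theorem \ref{th:main}}

For $n\geq0$ we set
\[
F_n:=f^n\circ\psi^o\colon\C\to\C^2\qquad\text{and}\qquad x_n:=x\circ F_n,
\]
the function $x_n$ being defined where $F_n$ takes values in the domain of the
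coordinates $(x,y)$. We first check that two slices of the Green currents do not
vanish.

\begin{lem}\label{l:nonharmonic}
The following properties hold.
\begin{enumerate}
\item The function $y\mapsto G^-(0,y)$ is not harmonic in any neighbourhood of $0$.
\item If $\zeta_0\in\partial\tW$, then $G^+\circ\psi^o$ is not harmonic in any
neighbourhood of $\zeta_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Each function is non-negative and vanishes at the point in question. By the minimum
principle, it is enough to show that it does not vanish identically near that
point.

(1) Otherwise, a small disk $S\subset\{x=0\}$ around $\OO$ lies in $K^-$. It also
lies in $K^+$, since $f(0,y)=(0,by)$. The maps $f^{-n}|_S$ then take values in the
compact set $K$, while their derivatives at $\OO$ grow like $|b|^{-n}$. This
contradicts Cauchy's estimate.

(2) Otherwise, all the $F_n$ map some disk $D$ centred at $\zeta_0$ into $K$. They
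tend to $\OO$ on the non-empty open set $D\cap\tW$. By Vitali's theorem, after
shrinking $D$, they do so uniformly on $D$. By \eqref{e:normal}, for large $n$ we
have $x_{n+1}=x_n(1+x_n+O(x_n^2))$ on $D$, so these functions all have the same
zero set $Z$. This set is discrete, because orbits in $\bcal$ end up in $P$, where
$x\neq0$.

On $D\setminus Z$ we have $1/x_{n+1}-1/x_n\to-1$ uniformly, and therefore
$nx_n\to-1$ locally uniformly. The maximum principle, applied inside a circle
around $\zeta_0$ which avoids $Z$, gives $nx_n(\zeta_0)\to-1$. Hence
$F_n(\zeta_0)\in P$ for large $n$. So $\zeta_0$ belongs to the open set $\tW$, a
contradiction.
\end{proof}

The next proposition is the main step. It provides the graph mentioned in the
Introduction.

\begin{prop}\label{p:graph}
Let $D\subset\C$ be a disk meeting $\partial\tW$, and $\ncal\subset\C^2$ a
Euclidean ball centred at $\OO$ on which the coordinates $(x,y)$ are defined. Then,
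for some $n\geq0$ and $s>0$, the restriction of $x_n$ to
$\Omega_n:=D\cap F_n^{-1}(\ncal)$ has an island over $\Delta_s$.
\end{prop}

\begin{proof}
Assume that this is not the case. The components of $\Omega_n$ are simply
connected, by the maximum principle for $\|F_n\|$. So Lemma~\ref{l:hardy} applies
to $x_n$ on $\Omega_n$, for every $n$.

Fix test functions $\chi$ on $D$ and $\theta$ on $\ncal$, with values in $[0,1]$,
such that $\chi=1$ near some point of $\partial\tW$ and $\theta=1$ near $\OO$. For
$\eps>0$, consider the smooth compactly supported forms
\[
\alpha_\eps:=\frac{\theta^2}{\eps+|x|^2}\,\frac i2\,dx\wedge d\bar x
\qquad\text{and}\qquad
\beta:=2i\,\partial\theta\wedge\bar\partial\theta,
\]
and note that $F_n^*\beta=|\nabla(\theta\circ F_n)|^2\,dA$. The product
$u:=\chi\cdot(\theta\circ F_n)$ is a test function on $\Omega_n$, and
Lemma~\ref{l:hardy} gives
\[
\int_D\chi^2\,F_n^*\alpha_\eps
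\le C\int_{\Omega_n}|\nabla u|^2\,dA
\le 2C\int_D\chi^2\,F_n^*\beta+2C\int_D|\nabla\chi|^2\,dA.
\]
We divide by $d^n$ and let $n\to\infty$. The last term disappears, and
Theorem~\ref{th:BS} applies to the two integrals involving $F_n^*$. Their limits
have the common factor $\int\chi^2\,dd^c(G^+\circ\psi^o)$, which is positive by
Lemma~\ref{l:nonharmonic}~(2). We obtain
\begin{equation}\label{e:bound}
\langle T^-,\alpha_\eps\rangle\le2C\,\langle T^-,\beta\rangle
\qquad\text{for every }\eps>0.
\end{equation}

On the other hand, only derivatives in $y$ and $\bar y$ contribute to
$dd^c\alpha_\eps$. By Fubini's theorem,
\[
\langle T^-,\alpha_\eps\rangle=\int G^-\,dd^c\alpha_\eps
=\int\frac{m(x)}{\eps+|x|^2}\,dA(x),
\]
where
\[
m(x):=\int G^-(x,\cdot)\,dd^c\big(\theta^2(x,\cdot)\big)
=\int\theta^2(x,\cdot)\,dd^c\big(G^-(x,\cdot)\big).
\]
The first expression shows that $m$ is continuous. The second one shows that
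$m\geq0$ and, by Lemma~\ref{l:nonharmonic}~(1), that $m(0)>0$. Since $|x|^{-2}$ is
not integrable near $0$, we get $\langle T^-,\alpha_\eps\rangle\to+\infty$ as
$\eps\to0$. This contradicts \eqref{e:bound}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Since $\overline Q$ is a closed topological disk in $\C^*$, there is a bounded
domain $\widetilde Q\subset\C$ that $E$ maps biholomorphically onto $Q$. Fix $R>0$
such that every disk of radius $R$ with real centre contains an integer translate
of $\widetilde Q$. Fix also a disk $D$ meeting $\partial\tW$ with $E(D)\subset U$.
By \eqref{e:fatou}, we can choose the ball $\ncal$ so small that
\begin{equation}\label{e:small}
|x|<\min\Big(r_1,\frac1{6R}\Big)\ \text{ and }\ |y|<r_2\ \text{ on }\ncal,
\qquad
|x\,\phi^\iota+1|\le\frac18\ \text{ on }\ncal\cap P.
\end{equation}

By Proposition~\ref{p:graph}, some $x_n$ has an island $V\subset\Omega_n$ over some
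$\Delta_s$. As $-s$ is a value of $x$ on $\ncal$, we have $s<\min(r_1,1/(6R))$. In
particular $\Delta_s\subset\D(-r_1,r_1)$, so that $F_n(V)\subset\ncal\cap P$ and
$V\subset D\cap\tW$.

Set $\rho:=4/(3s)>6R$. The map $t\mapsto-1/t$ sends $\D(\rho,\rho/2)$ onto
$\Delta_s$. Hence there is a biholomorphism $\sigma\colon\D(\rho,\rho/2)\to V$ with
$x_n(\sigma(t))=-1/t$. Since $\phi^\iota\circ F_n=H_f+n$, the last inequality in
\eqref{e:small} gives
\[
|H_f(\sigma(t))+n-t|\le\frac{|t|}8\le\frac\rho6
\qquad\text{for }|t-\rho|=\frac\rho3.
\]
By Rouch\'e's theorem, $H_f\circ\sigma$ takes each value of $\D(\rho-n,\rho/6)$
exactly once in $\D(\rho,\rho/3)$. The disk $\D(\rho-n,\rho/6)$ has real centre and
radius larger than $R$, so it contains $\widetilde Q+k$ for some $k\in\Z$.
Therefore $H_f$ has an island
\[
V'\subset\sigma\big(\D(\rho,\rho/3)\big)\Subset D\cap\tW
\]
over $\widetilde Q+k$. The map $h_f\circ E=E\circ H_f$ is then a bijection from
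$V'$ to $Q$. It follows that $\Omega:=E(V')\Subset U\cap W$ is an island of $h_f$
over $Q$.
\end{proof}

\begin{rem}
The number $3$ in Corollary~\ref{c:ahlfors} is optimal. Indeed, $\partial W$ is not
empty, since otherwise the non-constant entire map $\psi^o$ would take values in
the compact set $K$. Moreover, $h_f$ omits $0$ and $\infty$ on $W\cap\C^*$, so it
has no island there over a domain containing one of these two points.
\end{rem}

\begin{thebibliography}{BSU17}

\bibitem[AB25]{AB25}
Matthieu Astorg and Fabrizio Bianchi.
\newblock Horn maps of semi-parabolic {H}\'enon maps.
\newblock {\em Math. Ann.}, 392(1):837--860, 2025.
\newblock References are to the version arXiv:2403.20211.

\bibitem[Ahl35]{Ahl35}
Lars Ahlfors.
\newblock Zur {T}heorie der \"{U}berlagerungsfl\"achen.
\newblock {\em Acta Math.}, 65(1):157--194, 1935.

\bibitem[Ahl38]{Ahl38}
Lars Ahlfors.
\newblock An extension of {S}chwarz's lemma.
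\newblock {\em Trans. Amer. Math. Soc.}, 43(3):359--364, 1938.

\bibitem[Anc86]{Anc86}
Alano Ancona.
\newblock On strong barriers and an inequality of {H}ardy for domains in
  $\mathbb R^n$.
\newblock {\em J. London Math. Soc. (2)}, 34(2):274--290, 1986.

\bibitem[BLS93]{BLS93}
Eric Bedford, Mikhail Lyubich, and John Smillie.
\newblock Polynomial diffeomorphisms of $\C^2$. {IV}. {T}he measure of maximal
  entropy and laminar currents.
\newblock {\em Invent. Math.}, 112(1):77--125, 1993.

\bibitem[BS91]{BS91}
Eric Bedford and John Smillie.
\newblock Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and
  hyperbolicity.
\newblock {\em Invent. Math.}, 103(1):69--99, 1991.

\bibitem[BS92]{BS92}
Eric Bedford and John Smillie.
\newblock Polynomial diffeomorphisms of $\C^2$. {III}. {E}rgodicity, exponents and
  entropy of the equilibrium measure.
\newblock {\em Math. Ann.}, 294:395--420, 1992.

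\bibitem[BSU17]{BSU17}
Eric Bedford, John Smillie, and Tetsuo Ueda.
\newblock Semi-parabolic bifurcations in complex dimension two.
\newblock {\em Comm. Math. Phys.}, 350(1):1--29, 2017.
\newblock References are to the version arXiv:1208.2577.

\bibitem[DH85]{DH85}
Adrien Douady and John~H. Hubbard.
\newblock {\em \'Etude dynamique des polyn\^omes complexes, {I} et {II}}.
\newblock Publications Math\'ematiques d'Orsay, 1984--1985.

\bibitem[DL15]{DL15}
Romain Dujardin and Mikhail Lyubich.
\newblock Stability and bifurcations for dissipative polynomial automorphisms of
  $\C^2$.
\newblock {\em Invent. Math.}, 200(2):439--511, 2015.

\bibitem[Duv17]{Duv17}
Julien Duval.
\newblock Around {B}rody lemma.
\newblock {\em arXiv preprint arXiv:1703.01850}, 2017.

\bibitem[Eps93]{Eps93}
Adam~L. Epstein.
\newblock {\em Towers of finite type complex analytic maps}.
\newblock PhD thesis, City University of New York, 1993.

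\bibitem[FM89]{FM89}
Shmuel Friedland and John Milnor.
\newblock Dynamical properties of plane polynomial automorphisms.
\newblock {\em Ergodic Theory Dynam. Systems}, 9(1):67--99, 1989.

\bibitem[FS92]{FS92}
John~Erik Forn{\ae}ss and Nessim Sibony.
\newblock Complex {H}\'enon mappings in $\C^2$ and {F}atou--{B}ieberbach domains.
\newblock {\em Duke Math. J.}, 65(2):345--380, 1992.

\bibitem[Lav89]{Lav89}
Pierre Lavaurs.
\newblock {\em Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques
  paraboliques}.
\newblock PhD thesis, Universit\'e Paris-Sud, 1989.

\bibitem[MR12]{MR12}
Volker Mayer and Lasse Rempe.
\newblock Rigidity and absence of line fields for meromorphic and {A}hlfors islands
  maps.
\newblock {\em Ergodic Theory Dynam. Systems}, 32(5):1691--1710, 2012.

\bibitem[RR12]{RR12}
Lasse Rempe and Philip~J. Rippon.
\newblock Exotic {B}aker and wandering domains for {A}hlfors islands maps.
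\newblock {\em J. Anal. Math.}, 117:297--319, 2012.

\bibitem[Shi98]{Shi98}
Mitsuhiro Shishikura.
\newblock The {H}ausdorff dimension of the boundary of the {M}andelbrot set and
  {J}ulia sets.
\newblock {\em Ann. of Math. (2)}, 147(2):225--267, 1998.

\bibitem[Ued86]{Ued86}
Tetsuo Ueda.
\newblock Local structure of analytic transformations of two complex variables. {I}.
\newblock {\em J. Math. Kyoto Univ.}, 26(2):233--261, 1986.

\bibitem[Ued91]{Ued91}
Tetsuo Ueda.
\newblock Local structure of analytic transformations of two complex variables. {II}.
\newblock {\em J. Math. Kyoto Univ.}, 31(3):695--711, 1991.

\end{thebibliography}

\end{document}
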